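\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short construction of nonlinear Ekman layers\\ over a rough bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the steady Navier-Stokes-Coriolis system above a bounded Lipschitz graph with no periodic or ergodic structure. By a theorem of Dalibard and G\'erard-Varet, small tangential boundary data generate a unique small solution, whose velocity decays like the inverse cube root of the height. We give a short self-contained proof, based on the Green function of the whole space, a reflection, and one energy estimate in a large cylinder. The original statement also asserts that the pressure decays. We show by an example that this is false, and prove that the pressure does decay at the stated rate modulo local constants.
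\end{abstract}

\section{Introduction}

A viscous fluid in fast rotation adjusts to a solid bottom through a thin layer, the Ekman layer, which determines the friction felt by the rest of the flow. The bottoms met in geophysics are rough, and their irregularities follow no simple pattern. This paper deals with the equations of the layer in that situation.

\medskip
The usual model is a bottom $x_3=\eps\gamma(x_1/\eps,x_2/\eps)$, with an Ekman number of order $\eps^2$ and a Rossby number of order $\eps$; see \cite{GV,DGV}. In the variable $y=x/\eps$, written $y=(y_h,z)$ with $y_h=(y_1,y_2)$ and $z=y_3$, the fluid occupies
$$\Om:=\{y\in\R^3:\ z>\gamma(y_h)\},$$
and the velocity and pressure in the layer obey
\begin{equation}\label{BL}
\left\{
\begin{aligned}
v\cdot\na v+\na p+e\times v-\Delta v&=0\quad\text{in }\Om,\\
\dv v&=0\quad\text{in }\Om,\\
v|_{\pa\Om}&=\phi,
\end{aligned}
\right.
\end{equation}
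where $e=(0,0,1)$. The data $\phi$ do not decay along the boundary, so the energy is infinite.

\medskip
System \eqref{BL} was solved by G\'erard-Varet \cite{GV} in the periodic setting. Without periodicity, the linearized system was treated by Dalibard and Prange \cite{DP}, and the nonlinear one by Dalibard and G\'erard-Varet \cite{DGV}, whose proof depends on \cite{DP}. Our aim is to replace this chain of two long papers by a direct argument. Three features of the equations will guide us.
\begin{enumerate}
\item Over a flat bottom, constant horizontal data produce the Ekman spiral, which decays exponentially. Data that vary over a large horizontal length $\ell$ also drive a flow of size $1/\ell$ that reaches heights of order $\ell^3$. This classical scaling (see for instance \cite{MS}) explains the decay rate $z^{-1/3}$.
\item The Coriolis force is orthogonal to both $v$ and $e$. It therefore disappears from an energy identity, even if a vertical field is added to the test function.
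\item The equations are invariant under reflection in a horizontal plane. The method of images is thus available for a flat wall on which the fluid slips.
\end{enumerate}

\section{Statement of the results}

Set $\jp z:=1+|z|$. For a function $f$ on $O=\Om$ or $O=\R^3$, let
$$\|f\|_s:=\sup_{y\in\R^3}\ \jp{y_3}^s\,\|f\|_{L^2(B(y,1)\cap O)}.$$
Thus $\|\cdot\|_0$ is the norm of $L^2_{uloc}$. We denote by $X(O)$ and $Y(O)$ the Banach spaces of vector fields and matrix fields with norms
$$\|v\|_X:=\|v\|_{1/3}+\|\na v\|_{1/3},\qquad \|F\|_Y:=\|F\|_{2/3}.$$
The first norm is equivalent to $\|\jp z^{1/3}v\|_{H^1_{uloc}}$. As in \cite{DGV}, boundary data are regarded as functions of $y_h$, so that $H^2_{uloc}(\pa\Om)$ is identified with $H^2_{uloc}(\R^2)$. The condition $\phi\cdot n=0$ then reads $\phi_3=\phi_h\cdot\na\gamma$. Equations hold in the sense of distributions, and boundary conditions in the sense of traces.

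\begin{theorem}\label{main}
Assume that $\gamma$ is bounded and Lipschitz. There are constants $\delta_0,C>0$ with the following property. If $\phi\in H^2_{uloc}(\pa\Om)$, $\phi\cdot n=0$ and $\|\phi\|_{H^2_{uloc}}\le\delta_0$, then \eqref{BL} has a solution $(v,p)\in X(\Om)\times L^2_{loc}(\overline\Om)$ such that
\begin{equation}\label{mainest}
\|v\|_X+\sup_{y\in\R^3}\ \jp{y_3}^{1/3}\inf_{c\in\R}\|p-c\|_{L^2(B(y,1)\cap\Om)}\le C\|\phi\|_{H^2_{uloc}}.
\end{equation}
Up to a constant added to $p$, it is the only solution with $\|v\|_X\le C\delta_0$, and in particular the only one satisfying \eqref{mainest}.
\end{theorem}

This is \cite[Theorem 1]{DGV}, with the same hypotheses and the same estimate on the velocity. As there, uniqueness concerns the solutions that obey the bound; we claim nothing about large solutions. There is one difference. In \cite{DGV} (we refer to the arXiv version) the infimum over $c$ is absent, so that $\jp z^{1/3}p\in L^2_{uloc}$ is asserted, although the proof bounds the pressure only in a strip. That assertion fails, even over a flat bottom, and no smaller rate of decay holds either.

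\begin{proposition}\label{counter}
Let $\gamma=0$. There is a smooth field $\phi=(\phi_h,0)$, bounded together with all its derivatives, such that for every small enough $\eps>0$ the solution of Theorem \ref{main} with data $\eps\phi$ satisfies
$$\limsup_{z\to+\infty}\ \sup_{y_h\in\R^2}\|p\|_{L^2(B((y_h,z),1))}>0,$$
whatever the additive constant in $p$.
\end{proposition}

Let us describe the earlier approach to Theorem \ref{main}. In a channel of bounded height, uniformly local bounds follow from the induction on truncated energies of Ladyzhenskaya and Solonnikov \cite{LS}. For the Stokes system above a rough wall, G\'erard-Varet and Masmoudi \cite{GVM} reduced the problem to such a channel by means of a Dirichlet-to-Neumann operator. This scheme was extended to rotating fluids in \cite{DP}. There the flat Dirichlet problem is solved through the roots of a polynomial of degree six, and the resulting multipliers, singular at low frequencies, are studied in uniformly local spaces. In \cite{DGV}, source terms are added to this analysis, and nonlinear problems are solved separately in the half-space and in the channel. The two solutions are then matched by the implicit function theorem, which requires estimates of high order. Without rotation, Higaki, Prange and Zhuge \cite{HPZ} avoid the Dirichlet-to-Neumann operator by developing a large-scale regularity theory in the rough domain.

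\medskip
None of these steps is needed below. The point is that the rate $z^{-1/3}$ is itself enough to close the energy estimate. Let $M^2$ be the largest mean energy per unit area, near the boundary, over discs of radius $L$. A reflection shows that the velocity at height $z$ is $O(Mz^{-1/3})$ in quadratic mean. The energy flux into a cylinder of radius and height $L$ is then $O(M^2L^{5/3}\ln L)$. This is small compared with $M^2L^2$, and can be absorbed for one fixed large $L$. The paper is organized accordingly.
\begin{itemize}
\item Section \ref{sec:lin} solves the linear system with a source, directly in $\Om$.
\item Section \ref{sec:nl} deduces Theorem \ref{main} by a contraction argument.
\item Appendix A proves the bounds on the Green function. Appendix B proves Proposition \ref{counter} and plays no part in the proof of Theorem \ref{main}.
\end{itemize}

We use no result of \cite{DGV} or \cite{DP}, but several ideas are borrowed. The weights $\jp z^{1/3}$ and $\jp z^{2/3}$, and the way they fit together through \eqref{conv}, come from \cite{DGV}. The lifting of $\phi$ and the vertical correction of the test function are truncated versions of those in \cite{DP}. The Green function of the whole space is classical \cite{Ch,TS}, and its symbol was used for a nonlinear steady problem in \cite{KY}. Absorbing flux terms by means of a slowly varying cut-off is a familiar device for solutions of infinite energy; see for instance \cite{AZ}.

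\section{Stokes-Coriolis equations with source}\label{sec:lin}

We write $\cL u:=-\Delta u+e\times u$, and use the conventions $(\na u)_{ij}=\pa_ju_i$, $(\dv F)_i=\sum_j\pa_jF_{ij}$ and $(u\otimes w)_{ij}=u_iw_j$. This section is devoted to the following result.

\begin{theorem}\label{lin}
Let $F\in Y(\Om)$, and let $\phi\in H^2_{uloc}(\pa\Om)$ satisfy $\phi\cdot n=0$. There is a unique $v\in X(\Om)$ such that, for some pressure $p$,
\begin{equation}\label{SC}
\cL v+\na p=\dv F,\quad \dv v=0\quad\text{in }\Om,\qquad v|_{\pa\Om}=\phi.
\end{equation}
It satisfies $\|v\|_X\le C(\|\phi\|_{H^2_{uloc}}+\|F\|_Y)$, where $C$ depends only on $\gamma$.
\end{theorem}

We begin with a few conventions.
\begin{itemize}
\item A vertical translation replaces our norms by equivalent ones. We may therefore assume that $-a\le\gamma\le-1$ for some $a\ge1$. We set $b:=a+3$. Until the end of paragraph \ref{sec:energy}, constants depend only on $a$.
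\item By de Rham's theorem, a pressure exists as soon as $\curl(\cL v-\dv F)=0$, and it belongs to $L^2_{loc}(\Om)$. No bound on the pressure is therefore needed when passing to weak limits.
\item Let $\sigma:=\mathrm{diag}(1,1,-1)$. The reflections of a scalar, a vector field and a matrix field are $p^\sigma(y):=p(\sigma y)$, $u^\sigma(y):=\sigma u(\sigma y)$ and $F^\sigma(y):=\sigma F(\sigma y)\sigma$. Reflection commutes with $\na$, $\dv$ and $\cL$.
\item We fix a smooth function $\eta=\eta(z)$ with $\eta(z)+\eta(-z)=1$ and $\eta=0$ for $z\le-1/2$. Then $\eta=1$ for $z\ge1/2$, and $\eta'$ is even.
\end{itemize}

\subsection{The Green function of the whole space}

If $\dv w=0$, then $\curl(e\times w)=-\pa_3w$, and hence
\begin{equation}\label{factor}
\curl\cL w=-(\Delta\curl+\pa_3)w,\qquad (\Delta\curl-\pa_3)\curl\cL w=(\Delta^3+\pa_3^2)w.
\end{equation}
This leads to the matrix symbol $m$ defined by
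\begin{equation}\label{symbol}
m(\xi)f:=-\frac{|\xi|^2\,\xi\times(\xi\times f)+\xi_3\,\xi\times f}{|\xi|^6+\xi_3^2},\qquad \xi\in\R^3\setminus\{0\},\ f\in\R^3.
\end{equation}
It satisfies $\xi\cdot m(\xi)f=0$ and $|\xi|^2\xi\times m(\xi)f-\xi_3m(\xi)f=\xi\times f$. Moreover $|m(\xi)|\le C|\xi|^{-2}$, so $m$ is locally integrable. Let $G$ be its inverse Fourier transform. For compactly supported $f$, the field $w=G*f$ satisfies $\dv w=0$ and $\curl(\cL w-f)=0$.

\begin{lemma}\label{kernel}
One can write $G=G_0+G_1$, where $G_0$ is a distribution with compact support in $B(0,1)$ such that $|\widehat{G_0}(\xi)|\le C(1+|\xi|)^{-2}$, and $G_1$ is smooth with
$$|\na^jG_1(y)|\le C_j\,(1+|y_h|+|z|^{1/3})^{-3-j},\qquad j\ge0.$$
\end{lemma}

The proof is a dyadic decomposition, given in Appendix A. Note that the integral of the right-hand side over $y_h\in\R^2$ is $O(\jp z^{-(1+j)/3})$.

\begin{lemma}\label{whole}
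Let $f=g+\dv F$, where $F\in Y(\R^3)$ and $g\in L^2_{uloc}(\R^3)$ vanishes for $|z|>a$. Then
\begin{equation}\label{rep}
w:=G_0*f+G_1*g+\sum_{j=1}^3\pa_jG_1*F_{\cdot j}
\end{equation}
solves $\cL w+\na q=f$, $\dv w=0$ in $\R^3$ for some $q$, and $\|w\|_X\le C(\|g\|_0+\|F\|_Y)$. There is no other solution in $X(\R^3)+L^6(\R^3)$.
\end{lemma}

\begin{proof}
Convolution with $G_0$ maps $H^{-1}(\R^3)$ to $H^1(\R^3)$. In view of the support of $G_0$, this gives
$$\|G_0*f\|_{H^1(B(y,1))}\le C\|(g,F)\|_{L^2(B(y,2))}.$$
The majorants in Lemma \ref{kernel} vary by a bounded factor on unit balls. Hence the other terms of \eqref{rep}, and their gradients, are bounded at height $z$ by
$$C\jp z^{-1/3}\|g\|_0+C\|F\|_Y\int_\R\jp{z-t}^{-2/3}\jp t^{-2/3}\,dt.$$
The estimate follows from
\begin{equation}\label{conv}
\int_\R\jp{z-t}^{-2/3}\jp t^{-2/3}\,dt\le C\jp z^{-1/3},
\end{equation}
which is clear for $|z|\le1$ and is obtained by the substitution $t=zs$ for $|z|\ge1$. The equations hold when $g$ and $F$ have compact support, and then in general by truncation and dominated convergence.

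Let $\tilde w\in X+L^6$ be the difference of two solutions. It is a tempered distribution, and $(\Delta^3+\pa_3^2)\tilde w=0$ by \eqref{factor}. The symbol of this operator vanishes only at the origin, so $\tilde w$ is a polynomial. Then $\|\tilde w\|_{L^2(B(y,1))}^2$ is a polynomial in $y$ that tends to zero as $z\to\infty$ for each $y_h$. Hence $\tilde w=0$.
\end{proof}

\subsection{Decay away from the boundary}

In this paragraph and the next, the boundary data are zero and the source lies near the boundary. Extending all fields by zero, we assume the following.
\begin{itemize}
\item[(H)] The field $F\in Y(\R^3)$ vanishes outside $\Om\cap\{z<a\}$. The field $u\in H^1_{loc}(\R^3)$ is divergence free, vanishes outside $\Om$, and solves $\cL u+\na p=\dv F$ in $\Om$. Either $u\in X(\R^3)$, or $u\in L^6(\R^3)$ and $\na u\in L^2(\R^3)$.
\end{itemize}
With $S:=\na u+F$, the equation reads
\begin{equation}\label{stress}
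\na p=\dv S-e\times u\quad\text{in }\Om.
\end{equation}
We set
$$E(y_h):=\Big(\int_{-a}^b\big(|\na u|^2+|F|^2\big)(y_h,t)\,dt\Big)^{1/2},\qquad W(y):=\int_{-a}^zu_h(y_h,t)\,dt.$$
By (H), $E\in L^2_{uloc}(\R^2)$. Since $u$ vanishes for $z<-a$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{column}
|u(y)|+|W(y)|+|\na W(y)|\le CE(y_h)\quad\text{for almost every $y$ with }z\le b.
\end{equation}
Let $D(x,L)$ denote the disc of center $x$ and radius $L$ in $\R^2$. For $L\ge1$, we use on $L^2_{uloc}(\R^2)$ the norm
$$[f]_L:=\sup_{x\in\R^2}L^{-1}\|f\|_{L^2(D(x,L))}.$$
It is translation invariant, so that $[k*f]_L\le\|k\|_{L^1(\R^2)}[f]_L$ by Minkowski's inequality.

\begin{lemma}\label{far}
Under {\rm(H)}, $u$ and $p$ are smooth for $z>a+1$, and
$$[\na^ju(\cdot,z)]_L\le C_j\,z^{-(1+j)/3}\,[E]_L\qquad\text{for all }j\ge0,\ z\ge a+2,\ L\ge1,$$
with $C_j$ independent of $L$.
\end{lemma}

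\begin{proof}
We look for an equation for $u+u^\sigma$ in the whole space. As $\Om$ contains $\{z>-1\}$, the product $\eta p$ is defined on $\R^3$. By \eqref{stress},
$$\cL u+\na(\eta p)=\dv F+(1-\eta)(e\times u-\dv S)+\eta'p\,e\quad\text{in }\R^3.$$
Only the last term is not controlled by $E$. In the strip $|z|<1$, put
$$N:=\int_0^z(S_{31},S_{32},0)\,dt,\qquad q:=p-S_{33}-\dv N.$$
The third component of \eqref{stress} says that $\pa_3q=0$. We can now write
$$\cL u+\na(\eta p)=g+\dv\Gamma+\eta'q\,e,$$
where
$$g:=(1-\eta)\,e\times u-\eta'Se+\eta'S_{33}\,e,\qquad \Gamma:=F-(1-\eta)S+\eta'\,e\otimes N.$$
These two fields vanish for $|z|>a$, and by \eqref{column},
\begin{equation}\label{gGamma}
\int_\R(|g|^2+|\Gamma|^2)(y_h,t)\,dt\le CE(y_h)^2.
\end{equation}
Since $\eta'$ is even and $q$ does not depend on $z$, we have $(\eta'q\,e)^\sigma=-\eta'q\,e$. This term therefore cancels when we add the reflected equation:
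$$\cL(u+u^\sigma)+\na\big(\eta p+(\eta p)^\sigma\big)=(g+g^\sigma)+\dv(\Gamma+\Gamma^\sigma)\quad\text{in }\R^3.$$
By Lemma \ref{whole}, $u+u^\sigma$ is given by formula \eqref{rep} with this source. For $z>a+1$, both $u^\sigma$ and the term involving $G_0$ vanish. Thus $u$ is smooth there, and so is $p$. For $z\ge a+2$, Lemma \ref{kernel} and \eqref{gGamma} yield
$$|\na^ju(y_h,z)|\le C_j\int_{\R^2}\frac{E(x)\,dx}{(|y_h-x|+z^{1/3})^{3+j}}.$$
The kernel on the right has $L^1(\R^2)$ norm $C_jz^{-(1+j)/3}$, which proves the lemma.
\end{proof}

\subsection{Main estimate}\label{sec:energy}

\begin{proposition}\label{apriori}
Under {\rm(H)}, $u\in X(\R^3)$ and $\|u\|_X\le C\|F\|_Y$.
\end{proposition}

\begin{proof}
Let $L\ge b$ and $x\in\R^2$. Set $M:=[E]_L$, which is finite, and $D:=D(x,2L)$. A covering argument gives $\|f\|_{L^2(D)}\le CL[f]_L$ for every $f$. The constants below do not depend on $L$ or $x$.

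\medskip
\emph{Step 1: the pressure.} For $z\ge a+2$ we have $\na p=\Delta u-e\times u$, and in particular $\pa_3p=\Delta u_3$. By Lemma \ref{far},
$$\|\na_hp(\cdot,z)\|_{L^2(D)}\le CLMz^{-1/3},\qquad \|\pa_3p(\cdot,z)\|_{L^2(D)}\le CLMz^{-1}.$$
Let $c$ be the mean of $p(\cdot,L^3)$ over $D$. We apply Poincar\'e's inequality in $D$ at height $L^3$, and integrate downwards. For $a+2\le z\le2L$, this gives
\begin{equation}\label{pressure}
\|p(\cdot,z)-c\|_{L^2(D)}\le CL\|\na_hp(\cdot,L^3)\|_{L^2(D)}+CLM\int_z^{L^3}\frac{dt}t\le CML\ln L.
\end{equation}

\medskip
\emph{Step 2: the energy identity.} Fix smooth functions $\kappa,\theta:\R\to[0,1]$, with $\kappa=1$ on $(-\infty,1]$, $\kappa=0$ on $[2,\infty)$, $\theta=1$ on $(-\infty,a+2]$ and $\theta=0$ on $[b,\infty)$. Define
$$\chi(y):=\kappa(|y_h-x|/L)\,\kappa(|z|/L),\qquad \Psi:=\chi u-\theta(z)\,(W\cdot\na_h\chi)\,e.$$
The field $\Psi$ is in $H^1(\R^3)$, has compact support, and vanishes outside $\Om$. Since $\chi$ does not depend on $z$ for $|z|\le b$,
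$$\dv\Psi=(1-\theta)\,u\cdot\na\chi-\theta'\,W\cdot\na_h\chi.$$
This is supported in $\overline D\times[a+2,2L]$, where $p$ is smooth. We may therefore test \eqref{stress} against $\Psi$: use the translates $\Psi(\cdot-\eps e)$, which have compact support in $\Om$, and let $\eps\to0$. Observe that $(e\times u)\cdot\Psi=0$ pointwise, and that $\int\dv\Psi=0$. Setting
$$R:=\na\Psi-\chi\na u=u\otimes\na\chi-e\otimes\na(\theta\,W\cdot\na_h\chi),$$
we obtain
\begin{equation}\label{energy}
\int\chi|\na u|^2=-\int\chi\,F:\na u-\int S:R+\int(p-c)\dv\Psi.
\end{equation}

\medskip
\emph{Step 3: absorption.} For $z\le b$, we have $|R|\le CE/L$ by \eqref{column}. For $z>b$, we have $S=\na u$ and $|R|\le C|u|/L$. Using Lemma \ref{far} in the second region, we find
$$\int|S||R|\le\frac CL\int_DE^2+\frac CL\int_b^{2L}\frac{LM}{z^{2/3}}\,\frac{LM}{z^{1/3}}\,dz\le CM^2L\ln L.$$
Similarly, \eqref{column} and Lemma \ref{far} give $\|\dv\Psi(\cdot,z)\|_{L^2(D)}\le CMz^{-1/3}$ for $z\ge a+2$. Together with \eqref{pressure}, this implies
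$$\int|p-c|\,|\dv\Psi|\le CM^2L\ln L\int_0^{2L}z^{-1/3}\,dz\le CM^2L^{5/3}\ln L.$$
Finally, $\int\chi|F|^2\le CL^2\|F\|_Y^2$. By \eqref{energy} and Young's inequality,
$$\int_{D(x,L)}E^2\le\int\chi\,(|\na u|^2+|F|^2)\le CL^2\|F\|_Y^2+CM^2L^{5/3}\ln L.$$
Taking the supremum over $x$ and dividing by $L^2$, we arrive at
$$M^2\le C\|F\|_Y^2+CL^{-1/3}(\ln L)\,M^2.$$
We fix $L$, depending only on $a$, so large that $CL^{-1/3}\ln L\le1/2$. Then $[E]_1\le LM\le C\|F\|_Y$. This bounds $u$ and $\na u$ in the region $z\le b$, by \eqref{column}. In the region $z\ge a+2$, we conclude by Lemma \ref{far} with $L=1$ and $j=0,1$.
\end{proof}

\subsection{Proof of Theorem \ref{lin}}

The difference of two solutions, extended by zero, satisfies (H) with $F=0$. It vanishes by Proposition \ref{apriori}. We prove existence in two steps.

\medskip
\emph{Step 1: $\phi=0$, and $F=0$ for $z>a$.} Let $F_n:=F\,\mathbf 1_{|y_h|<n}\in L^2(\Om)$ and $\eps>0$. The form
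$$(u,w)\mapsto\int_\Om\na u:\na w+(e\times u)\cdot w+\eps\,u\cdot w$$
is continuous and coercive on the divergence-free fields of $H^1_0(\Om)$. The Lax-Milgram lemma provides a solution of $\eps u+\cL u+\na p=\dv F_n$ in this space, with $\|\na u\|_{L^2}\le\|F_n\|_{L^2}$. By Sobolev's inequality, it is also bounded in $L^6$ uniformly in $\eps$. A weak limit $u_n$ as $\eps\to0$ satisfies (H) with source $F_n$. Proposition \ref{apriori} gives $\|u_n\|_X\le C\|F\|_Y$. A weak limit of a subsequence of $(u_n)$ in $H^1_{loc}(\R^3)$ is the required solution.

\medskip
\emph{Step 2: the general case.} Choose $\vartheta\in C_c^\infty((-1,1))$ with $\vartheta(0)=0$ and $\vartheta'(0)=1$, and set $A:=\vartheta(z-\gamma)\,\phi_h$. Since $\phi_3=\phi_h\cdot\na\gamma$,
$$V:=(\pa_3A,-\dv_hA)=\vartheta'(z-\gamma)\,\phi-\vartheta(z-\gamma)(\dv_h\phi_h)\,e.$$
This field is divergence free, equals $\phi$ on $\pa\Om$, vanishes for $z>0$, and satisfies $\|V\|_X\le C\|\phi\|_{H^2_{uloc}}$.

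Next, extend $F$ by zero, and let $w\in X(\R^3)$ be given by Lemma \ref{whole} for $f=\dv(F+F^\sigma)$. By uniqueness, $w=w^\sigma$. Thus $w_3=0$ on $\{z=0\}$, and $w_3=-\dv_h\int_0^zw_h\,dt$. It follows that
$$v^0:=V+\eta w+\eta'\Big(\int_0^zw_h\,dt,\ 0\Big)$$
is divergence free. It equals $\phi$ on $\pa\Om$, and $Z:=w-v^0$ vanishes for $z>1/2$. Moreover,
$$\|v^0\|_X+\|Z\|_X\le C(\|\phi\|_{H^2_{uloc}}+\|F\|_Y).$$
Up to a gradient, we have in $\Om$
$$\dv F-\cL v^0=\cL Z-\dv F^\sigma=\dv F',\qquad F':=-F^\sigma-\na Z-\Big(\int_z^1e\times Z\,dt\Big)\otimes e.$$
The field $F'$ vanishes for $z>a$, and $\|F'\|_{Y(\Om)}\le C(\|\phi\|_{H^2_{uloc}}+\|F\|_Y)$. Let $u$ be the solution of Step 1 with source $F'$. Then $v:=v^0+u$ solves \eqref{SC} and satisfies the stated estimate. \qed

\section{Proof of Theorem \ref{main}}\label{sec:nl}

\subsection{Construction of the velocity}

Since $\gamma$ is Lipschitz, the local embedding $H^1\subset L^4$ holds uniformly in $\Om$, and so $\|v\otimes v'\|_Y\le C\|v\|_X\|v'\|_X$. For $v\in X(\Om)$, let $\Phi(v)$ be the solution of \eqref{SC} with data $\phi$ and $F=-v\otimes v$. The solutions of \eqref{BL} in $X(\Om)$ are exactly the fixed points of $\Phi$. By Theorem \ref{lin}, there is a constant $C_0$ such that
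$$\|\Phi(v)\|_X\le C_0\big(\|\phi\|_{H^2_{uloc}}+\|v\|_X^2\big),\qquad \|\Phi(v)-\Phi(v')\|_X\le C_0\big(\|v\|_X+\|v'\|_X\big)\|v-v'\|_X.$$
Let $r_0:=1/(4C_0)$ and $\delta_0\le r_0/(2C_0)$. Then $\Phi$ is a contraction of the closed ball of radius $r_0$ in $X(\Om)$. It has exactly one fixed point $v$ in this ball, and
\begin{equation}\label{quad}
\|v\|_X\le2C_0\|\phi\|_{H^2_{uloc}},\qquad \|v-\Phi(0)\|_X\le C_0\|v\|_X^2.
\end{equation}

\subsection{Estimate of the pressure}

We recall the Ne\v cas inequality, which is the dual form of Bogovskii's lemma \cite[Lemma III.3.1]{Galdi}. Let $K\subset\R^3$ be a bounded domain, star-shaped with respect to every point of a unit ball contained in $K$. If $p\in L^2_{loc}(K)$ and $\na p\in H^{-1}(K)$, then $p\in L^2(K)$ and
$$\inf_{c\in\R}\|p-c\|_{L^2(K)}\le C\|\na p\|_{H^{-1}(K)},$$
where $C$ depends only on an upper bound for the diameter of $K$.

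Suppose that $B(y,1)\cap\Om$ contains a point $x$. Let $\Lambda$ be the Lipschitz constant of $\gamma$, and set $\ell:=5\Lambda+2$. Then $B(y,1)\cap\Om$ is contained in
$$K:=\Om\cap\big(D(x_h,2)\times(x_3-\ell,x_3+\ell)\big).$$
This domain is star-shaped with respect to the ball $B(x+(\ell-1)e,1)$. Indeed, a segment from a point of $K$ to a point of this ball either rises with slope at least $\Lambda$, or stays above the height $x_3+2\Lambda$. In both cases it remains in $\Om$. Since $\na p=\dv(\na v-v\otimes v)-e\times v$, we conclude that
$$\inf_{c\in\R}\|p-c\|_{L^2(K)}\le C\jp{y_3}^{-1/3}\big(\|v\|_X+\|v\|_X^2\big).$$
Together with \eqref{quad}, this proves \eqref{mainest} for some constant $C$. Decreasing $\delta_0$ so that $C\delta_0\le r_0$ gives the uniqueness statement. Theorem \ref{main} is proved. \qed

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A: Proof of Lemma \ref{kernel}}

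Let $\psi\in C_c^\infty(\R^3)$ be even and equal to $1$ near the origin. We write $G=G^\flat+G^\sharp$, where $G^\flat$ and $G^\sharp$ have Fourier transforms $\psi m$ and $(1-\psi)m$.

\medskip
\emph{Low frequencies.} Set $T_r\xi:=(r\xi_h,r^3\xi_3)$ and $\psi_1:=\psi-\psi\circ T_2\in C_c^\infty(\R^3\setminus\{0\})$. Then $\psi=\sum_r\psi_1\circ T_{1/r}$ away from the origin, where $r$ ranges over $1,\frac12,\frac14,\dots$ By \eqref{symbol}, the symbol $m_r(\xi):=r^2m(T_r\xi)$ is given by
$$m_r(\xi)f=-\frac{|\zeta|^2\,\zeta\times(\zeta\times f)+\xi_3\,\zeta\times f}{|\zeta|^6+\xi_3^2},\qquad\zeta:=(\xi_h,r^2\xi_3).$$
The denominator is at least $|\xi_h|^6+\xi_3^2$. Hence $m_r(\xi)$ is smooth in $(r,\xi)\in[0,1]\times(\R^3\setminus\{0\})$, and the inverse Fourier transforms $g_r$ of $\psi_1m_r$ form a bounded family in the Schwartz class. As $\det T_r=r^5$,
$$G^\flat(y)=\sum_rr^3g_r(T_ry).$$
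With $\rho:=|y_h|+|z|^{1/3}$, we deduce that
$$|\na^jG^\flat(y)|\le C_j\sum_rr^{3+j}(1+r\rho)^{-4-j}\le C_j'(1+\rho)^{-3-j}.$$
For the last inequality, split the sum at $r=(1+\rho)^{-1}$; each part is dominated by a geometric series.

\medskip
\emph{High frequencies.} In \eqref{symbol}, the numerator is a polynomial of degree four, and the denominator is a polynomial of degree six bounded below by $|\xi|^6$. Therefore
$$|\pa^\alpha((1-\psi)m)|\le C_\alpha(1+|\xi|)^{-2-|\alpha|}.$$
For $|\alpha|\ge|\beta|+2$, the distribution $y^\alpha\pa^\beta G^\sharp$ thus has an integrable Fourier transform, and so is bounded and continuous. Take $\omega\in C_c^\infty(B(0,1))$ equal to $1$ near the origin. Then $(1-\omega)G^\sharp$ is a Schwartz function. The kernels $G_1:=G^\flat+(1-\omega)G^\sharp$ and $G_0:=\omega G^\sharp=G^\sharp-(1-\omega)G^\sharp$ have the required properties. \qed

\setcounter{equation}{0}
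\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B: Proof of Proposition \ref{counter}}

Here $\Om=\{z>0\}$. The idea is that a horizontal flow of size $k$, varying over the length $1/k$, must be balanced by a pressure of size one.

\medskip
\emph{Step 1: explicit linear solutions.} Let $k>0$ be small. Let $\mu$ be a root of $\mu^3+\mu+k^2=0$, and define $\lambda$ by $\lambda^2=\mu+k^2=-\mu^3$ and $\operatorname{Re}\lambda>0$. Substitution shows that
$$U_\mu:=(\lambda,\ \lambda/\mu,\ ik)\exp(iky_1-\lambda z),\qquad P_\mu:=-\frac{ik\mu}{\lambda}\exp(iky_1-\lambda z)$$
satisfy $\cL U_\mu+\na P_\mu=0$ and $\dv U_\mu=0$. As $k\to0$, there is a real root $\mu_1\sim-k^2$, for which $\lambda_1\sim k^3$ and $\lambda_1/\mu_1\sim-k$. There is also a root $\mu_2\to i$, for which $\lambda_2\to\exp(i\pi/4)$. Set
$$U^k:=\operatorname{Re}(U_{\mu_1}-U_{\mu_2})\in X(\Om).$$
Its trace $\phi^k$ is horizontal, and each derivative of $\phi^k$ is bounded uniformly for small $k$.

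Choose $\psi\in C_c^\infty(\R^2\times(1,2))$ with $\int\psi\cos(y_1)\exp(-z)\,dy=-1$, and set $\psi_k(y):=k^4\psi(ky_h,k^3z)$. A change of variables shows that
\begin{equation}\label{limit}
\int U^k_2\,\psi_k\longrightarrow1\quad\text{as }k\to0.
\end{equation}
For $x\in\R^2$, let $\psi_{k,x}(y):=\psi_k(y_h-x,z)$. Its support is covered by $O(k^{-5})$ unit balls centered at heights between $k^{-3}$ and $2k^{-3}$, and $|\na^j\psi_{k,x}|\le C_jk^{4+j}$. Hence, for every $f$ and uniformly in $x$,
\begin{equation}\label{test}
\int|f|\,|\na^j\psi_{k,x}|\le C_j\,k^{j-1}\sup_{y_3\ge k^{-3}}\|f\|_{L^2(B(y,1))}.
\end{equation}

\medskip
\emph{Step 2: choice of the data.} For $n\ge n_0$, with $n_0$ large, and for $l\ge1$, choose points $x_{n,l}\in\R^2$ such that the discs $D(x_{n,l},2l)$ are pairwise disjoint. With $\kappa$ as in paragraph \ref{sec:energy}, put
$$\phi(y_h):=\sum_{n,l}\kappa\big(|y_h-x_{n,l}|/l\big)\,\phi^{1/n}(y_h-x_{n,l}).$$
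This field is horizontal and smooth, and it is bounded together with all its derivatives. Let $u$ be the solution of \eqref{SC} with these data and $F=0$. Fix $k=1/n$. The translates $u(y_h+x_{n,l},z)$ are bounded in $X$, and their traces equal $\phi^k$ on $D(0,l)$. By the uniqueness in Theorem \ref{lin}, they converge weakly in $H^1_{loc}$ to $U^k$ as $l\to\infty$. By \eqref{limit},
$$\liminf_{n\to\infty}\ \sup_{x\in\R^2}\int u_2\,\psi_{1/n,x}\ge1.$$

\medskip
\emph{Step 3: the nonlinear solution.} Let $(v,p)$ be the solution of Theorem \ref{main} with data $\eps\phi$. By \eqref{quad}, $\|v-\eps u\|_X\le C\eps^2$. Applying \eqref{test} with $j=0$, we obtain, for $\eps$ small enough,
$$\liminf_{n\to\infty}\ \sup_{x\in\R^2}\int v_2\,\psi_{1/n,x}\ge\eps-C\eps^2\ge\frac\eps2.$$
On the other hand, the first component of the momentum equation reads $v_2=\pa_1p-\Delta v_1+\dv(v_1v)$. Integrating by parts and using \eqref{test} with $j=1,2$, we find
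$$\Big|\int v_2\,\psi_{k,x}\Big|\le C\sup_{y_3\ge k^{-3}}\|p\|_{L^2(B(y,1))}+Ck^2\big(\|v\|_X+\|v\|_X^2\big).$$
Letting $k=1/n\to0$, we conclude that the upper limit in Proposition \ref{counter} is at least $\eps/(2C)$. \qed

\end{document}
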